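\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Superintegrability without separation of variables]{Quantum superintegrable systems without separation of variables.\\ The Painlev\'e property for integrals of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional quantum superintegrable systems are studied with no assumption of separability and no bound on the orders of the integrals of motion. We prove that every real analytic superintegrable potential in the Euclidean plane continues meromorphically outside an algebraic curve, which is determined by leading terms of the integrals. The non-isotropic poles of the continuation are double and lie on straight lines. Under a nondegeneracy condition on two leading terms the exceptional curve is given explicitly, and the result then holds on every analytic surface, with geodesics in place of lines. The Painlev\'e conjecture of Marquette, Sajedi and Winternitz corresponds to the flat separable case.
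\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the quantum Hamiltonian
\begin{equation}\label{H}
H=\tfrac12(p_1^2+p_2^2)+V(x,y),\qquad p_1=-i\hbar\p_x,\quad p_2=-i\hbar\p_y,
\end{equation}
in the Euclidean plane $E_2$, together with its analog on a curved surface. An integral of motion is a differential operator commuting with $H$. The system is superintegrable if it has two integrals $X,Y$ such that no nonzero symmetrized polynomial in $H,X,Y$ vanishes. The field is reviewed in \cite{MPW}.

Gravel and Winternitz \cite{GW,Gravel} found that Painlev\'e transcendents occur as superintegrable potentials when $H$ separates in Cartesian coordinates and $Y$ has order three. The same happens in polar coordinates \cite{TW,ELW}. Marquette, Sajedi and Winternitz \cite{MSW} determined these ``exotic'' potentials for Cartesian coordinates and order four. They conjectured that for every order, superintegrable potentials separating in Cartesian or polar coordinates are governed by equations with the Painlev\'e property, so that their branch points cannot move (see also \cite{MW}). Further support comes from order five \cite{AW}, from operator algebras in one dimension \cite{MSW2}, and from studies of separable systems of order $N$ \cite{EWY,ELiW,MP1,MP2}.

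All of this work starts by separating the variables, which reduces the determining equations to ODEs. Superintegrability does not imply separability, however. Post and Winternitz \cite{PW} showed that
\begin{equation}\label{PWpot}
V=\alpha y\,x^{-2/3}-\frac{5\hbar^2}{72x^2}
\end{equation}
has integrals of orders three and four and separates in no coordinate system. In general one faces an overdetermined system of nonlinear PDEs \cite{PWN}, and we know of no general result on the singularities of its solutions.

Our aim is to show that the Painlev\'e property follows from quantum superintegrability alone. Theorem~\ref{T1} covers every real analytic superintegrable potential in $E_2$, separable or not. Theorem~\ref{T2} covers arbitrary analytic metrics under a condition on the leading terms, and locates the fixed singularities explicitly. Both concern the actual analytic continuation of $V$, not only the Painlev\'e test. Both also describe the movable poles.

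The proof uses several known ideas. We encode operators by a point of the Sato Grassmannian \cite{Sato,SW}, as Schwarz did for the string equation \cite{Schwarz}, and we recover them from an equation of Gelfand--Levitan type \cite{GL}. Meromorphy has been derived from linear problems before, by Miwa for isomonodromic deformations \cite{Miwa}, and by Domrin and his collaborators for soliton equations and Painlev\'e hierarchies \cite{Domrin,DSS}. The difficulty here is that no isomonodromic system is given, and the algebra of integrals is unknown. We only use the fact that this algebra has at most cubic growth.

In Section 2 we recall the determining equations and state the results. Section 3 is auxiliary and proves a continuation theorem for pairs of ordinary differential operators. In Section 4 we apply it to the Cauchy data of the Schr\"odinger equation. In Section 5 we remove the nondegeneracy condition in $E_2$. Section 6 treats the movable poles, and Section 7 the separable and classical cases. Section 8 contains a summary and open problems.

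\section{DETERMINING EQUATIONS AND FIXED SINGULARITIES}

In complexified isothermal coordinates on an analytic surface we have
\begin{equation}\label{Huv}
H=-\lambda^{-1}\p_u\p_v+V(u,v),
\end{equation}
the metric being $2\hbar^2\lambda\,du\,dv$. In $E_2$ we take $u=x+iy$, $v=x-iy$, and $\lambda$ is constant. The lines $u=\mathrm{const}$ and $v=\mathrm{const}$ are called isotropic.

Let $\A$ be the algebra of all integrals with complex coefficients holomorphic near a base point, and $\A_N$ the space of those of order at most $N$. Replace $\p_u,\p_v$ by $p_u,p_v$ and write $Z=Z_m+\dots+Z_0$, with $Z_j$ homogeneous of degree $j$. The leading term is $Z_L=Z_m$. The determining equations $[H,Z]=0$ express the Poisson bracket $\{H_L,Z_j\}$ linearly through $Z_{j+1},\dots,Z_m$ and their derivatives. The potential does not enter for $j=m,m-1$. We need three standard consequences.

\begin{enumerate}
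\item[(K1)] $Z_L$ is a Killing tensor. Killing tensors of degree $m$ form a space of dimension at most $(m+1)(m+2)/2$, so $\dim\A_N=O(N^3)$. In $E_2$ they have polynomial coefficients.
\item[(K2)] For known $V$, the determining equations are a linear system of finite type. Hence $Z$ continues holomorphically along every path along which $\lambda^{\pm1}$ and $V$ do. For $Z_m$ and $Z_{m-1}$ no condition on $V$ is needed.
\item[(K3)] The symbols of any four integrals, in any representation by a filtered algebra with commutative associated graded ring, are algebraically dependent. Otherwise their ordered monomials would be linearly independent, and $\dim\A_N$ would grow at least like $N^4$.
\end{enumerate}

Let $E$ be an indeterminate and put
\[
T=-\lambda(H-E)=\p_u\p_v-q,\qquad q=\lambda(V-E).
\]
Modulo left multiples of $T$, every operator has a unique \emph{reduced form}
\begin{equation}\label{red}
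Z\equiv\alpha_0+\sum_{b\ge1}\bigl(\alpha_b\,\p_u^b+\beta_b\,\p_v^b\bigr),
\end{equation}
with coefficients polynomial in $E$. If $Z$ has order $N$, a term $E^a\p_u^b$ or $E^a\p_v^b$ can occur only for $2a+b\le N$. We recover $Z$ by writing $H$, on the right, in place of $E$.

The highest term in $\p_u$ and the highest term in $\p_v$ of \eqref{red} are the two \emph{shell symbols} of $Z$. (If $\p_u$ does not occur, we reduce $\p_u^nZ$ for large $n$ and subtract $n$ from the exponent, and likewise for $\p_v$.) Shell symbols at a numerical energy $E_0$ are defined in the same way. We shall see in Section 4 that for an integral the first does not depend on $v$ and the second does not depend on $u$.

\begin{theorem}\label{T1}
Let $V$ be real valued and analytic near a point of $E_2$, and let \eqref{H} be superintegrable. There is an algebraic curve $\Sigma\subset\C^2$, constructed only from the leading terms and shell symbols of the integrals, such that $V$ continues meromorphically along every path in $\C^2\setminus\Sigma$. Every non-isotropic polar curve of the continuation is a straight line. Near a generic point of it,
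\begin{equation}\label{pole}
V=\frac{\hbar^2k(k+1)}{2d^2}+O(1),
\end{equation}
where $d$ is the complex distance to the polar curve and $k$ is a positive integer.
\end{theorem}

Now let $X,Y$ be integrals of the same order $m\ge1$; equal orders can be arranged by taking powers. Write
\begin{equation}\label{fw}
X_L=f_+(u)p_u^m+\dots+f_-(v)p_v^m,\qquad Y_L=f_+w_+(u)p_u^m+\dots+f_-w_-(v)p_v^m .
\end{equation}
Our nondegeneracy condition is
\begin{equation}\label{ND}
f_+f_-\ne0,\qquad w_+'w_-'\ne0,\qquad w_+\ne w_- .
\end{equation}
The extreme coefficients of $\{X_L,Y_L\}$ are $mf_\pm^2w_\pm'$. So for real leading terms, \eqref{ND} holds outside a curve exactly when $\{X_L,Y_L\}$ is not divisible by $H_L$.

\begin{theorem}\label{T2}
Let $\lambda^{\pm1}$ be holomorphic in a domain $\Omega\subset\C^2$. Let $V$ be holomorphic near a point of $\Omega$, and let \eqref{Huv} have integrals $X,Y$ with leading terms \eqref{fw}. Then $V$ and the coefficients of all integrals continue meromorphically along every path in $\Omega$ on which \eqref{ND} holds. All polar curves of $V$ are non-isotropic geodesics, and \eqref{pole} holds at their generic points.
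\end{theorem}

Thus, once the metric and such a pair $X_L,Y_L$ are prescribed, no solution of the determining equations has a movable singularity other than a pole.

\section{ORDINARY DIFFERENTIAL OPERATORS WITH THE PAINLEV\'E PROPERTY}

In this section $U$ is a disc in the $s$-plane containing $s_0$, and $\p=d/ds$. We write $\OO$ for the ring of holomorphic functions on $U$ and $\OO_0$ for the ring of germs at $s_0$. We denote by $\Psi(R)$ the algebra of formal series $\sum_{j\le m}c_j\p^j$ whose coefficients are $2\times2$ matrices over $R$. Our goal is the following statement.

\begin{proposition}\label{P1}
Let $X,Y\in\Psi(\OO_0)$ be differential operators of order $m\ge1$ with diagonal leading coefficients $f$ and $fw$. Assume that $f,w$ are holomorphic on $U$ and that $f_1f_2w_1'w_2'(w_1-w_2)$ has no zeros there. Suppose that $g=1+O(\p^{-1})\in\Psi(\OO_0)$ satisfies
\[
g^{-1}Xg\in\Psi(\OO),\qquad g^{-1}Yg\in\Psi(\OO).
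\]
Then the coefficients of $g$, and hence those of $X$ and $Y$, are meromorphic on $U$.
\end{proposition}

No convergence in $\p^{-1}$ is assumed here.

\subsection{Two algebraic lemmas}
Both lemmas are known in substance; for the second compare \cite{Kac,Tressl}.

\begin{lemma}\label{fg}
A subalgebra $B$ of transcendence degree one in a finitely generated domain over a field $k$ of characteristic zero is finitely generated.
\end{lemma}

\begin{proof}
The spectrum of the domain has a dominant rational map to the curve whose function field is the fraction field of $B$. The image misses finitely many places, and elements of $B$ can have poles only at these. A generic linear combination $b$ of suitable elements of $B$ therefore has a pole wherever some element of $B$ has one. So $B$ lies in the integral closure of $k[b]$, which is a finite $k[b]$-module.
\end{proof}

\begin{lemma}\label{diff}
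Let $R$ be a differential domain, generated by $y_1,\dots,y_n$ and their derivatives over a differential subring $R_*\supset\C$.
\begin{enumerate}
\item[(i)] $R$ is contained in a polynomial ring over a domain $R_0$ that is finitely generated over $R_*$.
\item[(ii)] If $R_*=\OO$, then for every $s_1\in U$ outside a discrete set there is a differential homomorphism from $R$ to the holomorphic germs at $s_1$ that is the identity on $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d$ be a differential transcendence basis over $R_*$. For $i>d$, let $y_i^{(r_i)}$ be the first derivative that is algebraic over $R_*$, the derivatives of $y_1,\dots,y_{i-1}$, and the lower derivatives of $y_i$. Differentiating its minimal equation gives
\begin{equation}\label{sep}
S_i\,y_i^{(r_i+1)}=Q_i,\qquad S_i\ne0,
\end{equation}
where $S_i,Q_i$ are polynomials in these quantities and $y_i^{(r_i)}$.

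Let $R_0$ be generated over $R_*$ by the $1/S_i$, the $y_i^{(j)}$ with $i>d$, $j\le r_i$, and the $y_i^{(j)}$ with $i\le d$, $j\le N$. By \eqref{sep}, the ring $R'=R[1/\prod S_i]$ is generated over $R_0$ by the $y_i^{(j)}$ with $i\le d$, $j>N$. For large $N$ these are algebraically independent over $R_0$, because finitely many elements are algebraic over a finite part of the transcendence basis $\{y_i^{(j)}: i\le d\text{ or }j<r_i\}$. This proves (i).

By \cite[Proposition 5.23]{AM}, there is a nonzero $b\in\OO$ such that evaluation at $s_1$ extends to a homomorphism $e:R_0\to\C$ whenever $b(s_1)\neq0$. Extend $e$ to $R'$ by sending the free variables to $0$. Then $r\mapsto\sum_je(r^{(j)})(s-s_1)^j/j!$ is a differential homomorphism into formal power series. It sends $y_1,\dots,y_d$ to polynomials. The images of the other $y_i$ solve \eqref{sep} with $e(S_i)\ne0$, so they converge by Cauchy's theorem.
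\end{proof}

\subsection{A normal form}
Write $P=P_++\sum_{j\ge0}k_j\p^{-j-1}$ with $P_+$ differential. The \emph{kernel} of $P$ is
\[
K_P(s,t)=\sum_{j\ge0}k_j(s)(s-t)^j/j! .
\]
We identify operators of negative order with their kernels. The product of two of them has kernel $\int_t^sK(s,r)K'(r,t)\,dr$. A function $a$ acts as $a(s)$ from the left and as $a(t)$ from the right. Finally,
\begin{equation}\label{rules}
\p\circ K=K(s,s)+K_s,\qquad K\circ\p=K(s,s)-K_t,
\end{equation}
where $K(s,s)$ is a multiplication operator.

As in \cite{BK}, $P$ is \emph{convergent} near $s_1$ if $P_+$ is holomorphic there and $|k_j|\le C^{j+1}j!$ on a neighborhood of $s_1$. The latter means that $K_P$ is holomorphic near $(s_1,s_1)$. Convergent operators form an algebra. By the Volterra series, it contains the inverse of each of its elements with invertible leading coefficient.

\begin{lemma}\label{normal}
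Let $X,Y$ be pseudodifferential operators with leading terms as in Proposition~\ref{P1}. There are a unique $W=1+\sum_{j\ge1}W_j\p^{-j}$ and a unique diagonal matrix $c(s)$ such that
\begin{equation}\label{nf}
X^{-1}Y\,W=W\,(w+c\,\p^{-1}).
\end{equation}
Their entries are universal differential polynomials in the coefficients of $X,Y$ and the inverses of $f_i$, $w_i'$, $w_1-w_2$. If $X,Y$ are diagonal, so is $W$. If $X,Y$ are convergent near a point, so is $W$.
\end{lemma}

\begin{proof}
Let $X^{-1}Y=w+\omega\p^{-1}+\cdots$. Equation \eqref{nf} reads $[w,W_1]=c-\omega$ and, for $j\ge1$,
\[
[w,W_{j+1}]+jW_jw'+\omega W_j-W_jc=\text{an expression in }W_1,\dots,W_{j-1}.
\]
So $c$ is the diagonal part of $\omega$, and the off-diagonal part of $W_1$ is determined. The $j$th equation then determines the diagonal part of $W_j$ and the off-diagonal part of $W_{j+1}$. This proves everything but convergence.

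For the kernels $K$ of $X^{-1}Y$ and $\kappa$ of $W$, equation \eqref{nf} is
\[
w(s)\kappa(s,t)-\kappa(s,t)w(t)=c(s)-K(s,t)+\int_t^s\bigl(\kappa(s,r)c(r)-K(s,r)\kappa(r,t)\bigr)dr .
\]
On a small bidisc, $|w_i(s)-w_k(t)|\ge\epsilon|s-t|$ for all $i,k$. Give holomorphic kernels the norm $\sup|\kappa|/|s-t|^n$. The integral operator, followed by entrywise division by $w_i(s)-w_k(t)$, has norm $O(1/n)$. Take $n$ large and subtract a sufficiently long truncation of the formal solution. The contraction principle gives a holomorphic solution, which is the formal one by uniqueness.
\end{proof}

We call $(W^{-1}XW,\,W^{-1}YW)$ the \emph{normal form} of the pair. By uniqueness, it does not change when the pair is conjugated by an operator $1+O(\p^{-1})$.

\subsection{A Gelfand--Levitan equation}

\begin{lemma}\label{GLlemma}
Let $\hat X,\hat Y\in\Psi(\OO)$ have leading terms as in Proposition~\ref{P1} and kernels holomorphic on $U\times U$. Assume that $w_1,w_2$ are injective on $U$ and have disjoint images. Let $W=1+O(\p^{-1})\in\Psi(\OO_0)$ be such that $W\hat XW^{-1}$ and $W\hat YW^{-1}$ are differential operators. Then the coefficients of $W$ are meromorphic on $U$.
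\end{lemma}

\begin{proof}
Take $s_0=0$. For $P$ with $P_+=\sum p_k\p^k$ and matrices of formal power series $\chi(s),\varphi(t)$, put
\[
P\chi=P_+\chi+\int_0^sK_P(s,r)\chi(r)\,dr,\qquad
\varphi P=\sum_k(-\p_t)^k(\varphi p_k)+\int_t^0\varphi(r)K_P(r,t)\,dr .
\]
Let $\kappa=K_W$. There is a unique formal power series $F(s,t)$ with
\begin{equation}\label{GLeq}
\kappa(s,t)=F(s,t)+\int_0^s\kappa(s,r)F(r,t)\,dr .
\end{equation}
We shall show that $F$ is holomorphic on $U\times U$.

\emph{Step 1. Equations for $F$.} To an operator $Q$ attach the functional $\ell_Q(\chi)=(Q_+\chi)(0)$ and the series $\varphi_Q(t)=K_Q(0,t)$. For $P$ of order $m$, the composition rules give
\begin{equation}\label{act}
\ell_{QP}(\chi)=\ell_Q(P\chi)+\sum_{i,j<m}\varphi_Q^{(j)}(0)\,\beta_{ji}\,\chi^{(i)}(0),\qquad
\varphi_{QP}=\ell_Q\bigl(K_P(\cdot,t)\bigr)+\varphi_QP,
\end{equation}
where the constant matrices $\beta_{ji}$ depend only on $P$. (Check this separately for differential $Q$ and for $Q$ of negative order.)

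For differential $Q$, the pair attached to $QW$ is $(\ell,\ell(F(\cdot,t)))$ with $\ell=\ell_Q\circ W$, by \eqref{GLeq} and \eqref{act}. Every functional $\ell(\chi)=\sum c_i\chi^{(i)}(0)$ of finite order arises in this way. By hypothesis, the set of operators $QW$ is stable under right multiplication by $P=\hat X$ and $P=\hat Y$. Applying \eqref{act} and using that $\ell$ is arbitrary, we get
\begin{equation}\label{ric}
PF-FP=K_P-\sum_{i,j<m}a_j(s)\,\beta_{ji}\,b_i(t),\qquad P=\hat X,\hat Y .
\end{equation}
Here $P$ acts in $s$ from the left and in $t$ from the right, $a_j(s)=\p_t^jF(s,0)$ and $b_i(t)=\p_s^iF(0,t)$.

\emph{Step 2. The $a_j$ and $b_i$ are holomorphic on $U$.} Apply $\p_s^i$ to \eqref{ric} at $s=0$. Modulo functions holomorphic on $U$,
\begin{equation}\label{brec}
b_i\hat X\equiv f(0)b_{i+m}+\sum_{k<i+m}x_{ik}b_k,\qquad
b_i\hat Y\equiv w(0)f(0)b_{i+m}+\sum_{k<i+m}y_{ik}b_k,
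\end{equation}
with constant $x_{ik},y_{ik}$. The first relation eliminates $b_m,b_{m+1},\dots$. For $0\le i<m$ there remains, with constant $\mu_{ik},\nu_{ik}$,
\[
b_i\hat Y-w(0)\,b_i\hat X\equiv\sum_{k<i}\mu_{ik}\,b_k\hat X+\sum_{k<m}\nu_{ik}b_k .
\]
Differentiate the $i$th relation $m-1-i$ times and put $z_k=b_k^{(2m-1-k)}$. The top term is $(-1)^m\bigl(z_iw(t)-w(0)z_i\bigr)f(t)$. All other terms contain only lower derivatives and integrals of the $b_k$, which are integrals of the $z_k$ plus holomorphic functions. The column $z$ of all entries of $z_0,\dots,z_{m-1}$ therefore satisfies
\[
G(t)z(t)=\int_0^tN(t,r)z(r)\,dr+h(t).
\]
Here $N$ and $h$ are holomorphic for $t,r\in U$, and $G$ is diagonal with entries $w_j(t)-w_l(0)$.

On a disc $U'\Subset U$ containing $0$ we have $|G^{-1}|\le C/|t|$. So $G^{-1}\int_0^tN$ has norm $O(1/n)$ for the norm $\sup_{U'}|z|/|t|^n$. Take $n$ large and subtract from $z$ its terms of degree less than $n$. The equation for the remainder has a holomorphic solution on $U'$, by contraction. It has only one formal solution that is $O(t^n)$, since the operator acts on the lowest coefficient of such a series by a matrix of norm less than one. Hence $z$ is holomorphic on $U$. By \eqref{brec}, so are all $b_i$. Exchanging $s$ with $t$, and left with right, we get the same for the $a_j$.

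\emph{Step 3. $F$ is holomorphic on $U\times U$.} We now know that $F$ is a formal series in $s$ with coefficients holomorphic for $t\in U$, and that the right side of \eqref{ric} is holomorphic on $U\times U$. Let $\Phi$ be the column of all entries of $\p_s^i\p_t^jF$, $0\le i,j<m$. Let $\mathcal N$ be the set of expressions
\[
h(s,t)+N_0(s,t)\Phi(s,t)+\int_0^sN_1(s,t,r)\Phi(r,t)\,dr+\int_0^tN_2(s,t,r)\Phi(s,r)\,dr,
\]
with $h,N_0,N_1,N_2$ holomorphic for $s,t,r\in U$.

The $(k,l)$ entries of the two equations \eqref{ric} form a linear system for $\p_s^mF_{kl}$ and $\p_t^mF_{kl}$. Its determinant is $\pm f_k(s)f_l(t)(w_k(s)-w_l(t))$, which divides $s-t$. So $(s-t)\p_s^mF$ and $(s-t)\p_t^mF$ have entries in $\mathcal N$. These expressions contain no mixed derivatives, and only $F$ itself under the integrals. Differentiating them in $t$, we find by induction on $j<m$ that $(s-t)^{j+1}\p_t^{m+j}F$ and $(s-t)^{j+1}\p_s^m\p_t^jF$ have entries in $\mathcal N$. Hence so does $(s-t)^m\p_s\Phi$.

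Let $\mathcal H$ be the Banach space of bounded holomorphic functions of $t\in U'$. The operator
\[
(R_s\varphi)(t)=\frac{\varphi(t)-\varphi(s)}{s-t}
\]
is bounded on $\mathcal H$ and depends holomorphically on $s\in U'$. It is a left inverse of multiplication by $s-t$. Applying $R_s^m$, we obtain
\[
\Phi'(s)=A_0(s)\Phi(s)+\int_0^sA_1(s,r)\Phi(r)\,dr+\tilde h(s)
\]
in a power of $\mathcal H$, with all data holomorphic for $s,r\in U'$. By Picard iteration, this linear equation has a holomorphic solution on $U'$ with the given value $\Phi(0)$. Its formal solution with that value is unique. So $F$ is holomorphic on $U'\times U'$ for every $U'$.

\emph{Step 4.} Now read \eqref{GLeq} as an equation for $\kappa(s,\cdot)$. The operator $\varphi\mapsto\int_0^s\varphi(r)F(r,\cdot)\,dr$ is compact on matrices over $\mathcal H$, holomorphic in $s\in U'$, and zero at $s=0$. By the analytic Fredholm theorem, the solution is a meromorphic function of $s\in U'$, regular at $0$. Its Taylor series is $\kappa$, the only formal solution. So the coefficients $(-\p_t)^j\kappa|_{t=s}$ of $W$ are meromorphic.
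\end{proof}

\subsection{Proof of Proposition \ref{P1}}
Let $W$ and $W'$ be the operators of Lemma~\ref{normal} for $(X,Y)$ and $(g^{-1}Xg,g^{-1}Yg)$. Then $W=gW'$ and $W'\in\Psi(\OO)$. The common normal form $(\hat X,\hat Y)$ thus lies in $\Psi(\OO)$.

We claim that it is convergent near every point of $U$. Apply Lemma~\ref{diff}(ii) to the differential subring of $\OO_0$ generated over $\OO$ by the coefficients of $X,Y$. For $s_1$ outside a discrete set, the homomorphism takes $X,Y$ to differential operators holomorphic near $s_1$. Their normal form is again $(\hat X,\hat Y)$, because the formulas of Lemma~\ref{normal} are universal and the homomorphism fixes $\OO$. So $\hat X,\hat Y$ are convergent near $s_1$. Each remaining point of $U$ is enclosed by a circle of such points, and the maximum principle carries the bounds $|k_j|\le C^{j+1}j!$ inside. This proves the claim.

Every point of $U$ therefore lies in a small disc on which $\hat X,\hat Y$ satisfy the hypotheses of Lemma~\ref{GLlemma}. Cover a path from $s_0$ by finitely many such discs and apply the lemma successively. At each step, choose the new base point outside the countably many poles of the coefficients of $W$. The condition that $W\hat XW^{-1}$ and $W\hat YW^{-1}$ be differential persists under continuation. By the monodromy theorem $W$ is meromorphic on $U$, and so is $g=WW'^{-1}$. \qed

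\section{CONTINUATION OF THE POTENTIAL ON AN ARBITRARY SURFACE}

\subsection{Integrals as operators on a line}
Fix a non-isotropic direction. After rescaling $u$ and $v$, it is $\p=\p_u+\p_v$. Consider series $P=\sum c_{ab}(u,v)E^a\p^b$ with $a\ge0$ and with the \emph{weight} $2a+b$ bounded above. The \emph{order} of $P$ is the largest $b$ that occurs. We write $P_v$ for the coefficientwise derivative. The equation
\begin{equation}\label{Lam}
\Lambda=\p^{-1}(q+\Lambda^2+\Lambda_v)
\end{equation}
is solved by iteration. Its solution $\Lambda=\Lambda_+$ has order $-1$ and weight $1$.

Let differential operators act on these series as follows. Functions and $\p$ act by left multiplication, and $\p_v\cdot P=P_v+P\Lambda$. In this action $T=(\p-\Lambda-\p_v)(\p_v-\Lambda)$, where $\Lambda$ multiplies from the left. The first factor raises the order by exactly one, so it is injective. Hence $T\cdot P=0$ if and only if $P_v=[\Lambda,P]$. In particular $T\cdot1=0$. For $Z\in\A$, the series $\rho_+(Z)=Z\cdot1$ is also killed by $H-E$, so
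\begin{equation}\label{lax}
\rho_+(Z)_v=[\Lambda_+,\rho_+(Z)].
\end{equation}
This says that right multiplication by $\rho_+(Z)$ commutes with the action. Therefore $\rho_+$ is an algebra homomorphism, and $\rho_+(H)=E$. Exchanging $u$ and $v$ defines $\Lambda_-$ and $\rho_-$. In all these series $E$ may be given a numerical value.

We have $\p_u^b\cdot1=\p^b+O(\p^{b-2})$, and $\p_v^b\cdot1$ has negative order for $b\ge1$. So the term of highest order in $\rho_+(Z)$ is the first shell symbol of $Z$. If the order is $m\ge1$, the two top coefficients are $\alpha_m$ and $\alpha_{m-1}$ of \eqref{red}. By \eqref{lax}, the two top coefficients never depend on $v$. The same remarks apply to $\rho_-$.

Next put $e=(\p_u,1)^{t}$. Modulo left multiples of $T$, the entries of $e$ form a basis of all differential operators over the differential operators in $\p$. So $eZ\equiv M(Z)e$ defines a $2\times2$ matrix $M(Z)$ of differential operators in $\p$. It describes the action of $Z$ on Cauchy data. Applying this relation to $1$ in the two actions gives
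\begin{equation}\label{MD}
D^{-1}M(Z)D=\diag\bigl(\p\rho_+(Z)\p^{-1},\,\rho_-(Z)\bigr),\qquad
D=\begin{pmatrix}1-\Lambda_+\p^{-1}&\Lambda_-\\ \p^{-1}&1\end{pmatrix}.
\end{equation}
Note that $D=1+O(\p^{-1})$. If $X$ has shell symbols $f_+\p_u^m$ and $f_-\p_v^m$, it follows that
\[
M(X)=\diag(f_+,f_-)\p^m+C\p^{m-1}+\cdots .
\]
We have $\p_ve\equiv Be$ with $B=\left(\begin{smallmatrix}0&q\\-1&\p\end{smallmatrix}\right)$, and hence $M(X)_v=[B,M(X)]$. The off-diagonal terms of order $m$ give $C_{12}=q(f_--f_+)$ and $C_{21}=f_+-f_-$. Thus
\begin{equation}\label{qrec}
C_{12}C_{21}=-q\,(f_+-f_-)^2 .
\end{equation}
The left side does not change when $M(X)$ is conjugated by a diagonal matrix function.

All these operators can be restricted to a line with direction $\p$. We use the parameter $s$ on it, and the notation $U,\OO,\OO_0$ of Section 3.

\subsection{Formal continuation}
The \emph{symbol} $\sigma(P)$ of a series $P=\sum c_{ab}(s)E^a\p^b$ of weight $N$ is its part of weight $N$, with $\zeta$ in place of $\p$. It lies in $\zeta^N\OO_0[[\eta]]$, where $\eta=E/\zeta^2$. Commutators induce the bracket $\{a,b\}=a_\zeta b_s-a_sb_\zeta$, taken at fixed $E$.

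\begin{lemma}\label{formal}
Let $\mathcal B$ be an algebra of such series over $\OO_0$ that contains $E$. Assume the following.
\begin{enumerate}
\item[(i)] The symbols of all its elements have coefficients in $\OO$.
\item[(ii)] Two of them are $\sx=\zeta^m(f+O(\eta))$ and $\sy=\zeta^m(fw+O(\eta))$, where $m\ge1$ and $f,w'$ have no zeros in $U$.
\item[(iii)] All symbols are algebraic over $\C(E,\sx,\sy)$.
\end{enumerate}
Then there is an invertible series $g$ of weight $0$ such that all elements of $g^{-1}\mathcal Bg$ have all their coefficients in $\OO$. The same holds for algebras of series without $E$, if $E$ and $\eta$ are deleted from the hypotheses.
\end{lemma}

\begin{proof}
The two cases have the same proof, and we write the first. Put $\mathcal S(R)=\bigoplus_N\zeta^NR[[\eta]]$ and $\mathcal M=\mathcal S(\OO_0)/\mathcal S(\OO)$. The symbols span a graded Poisson subalgebra $\mathcal P$ of $\mathcal S(\OO)$.

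Suppose that, in every element of $\mathcal B$, the parts of the $n$ highest consecutive weights have coefficients in $\OO$. By (i) this holds for $n=1$. For $P\in\mathcal B$ of weight at most $N$, the class in $\mathcal M$ of its part of weight $N-n$ then depends only on its part of weight $N$. This defines a linear map $\delta:\mathcal P\to\mathcal M$. Split each element into a series over $\OO$ and a remainder whose weight is lower by at least $n$. Expanding a product and a commutator gives
\begin{equation}\label{coc}
\delta(ab)=a\,\delta b+b\,\delta a,\qquad \delta\{a,b\}=\{\delta a,b\}+\{a,\delta b\},\qquad\delta E=0 .
\end{equation}
The element $J=\{\sx,\sy\}=\zeta^{2m-1}(mf^2w'+O(\eta))$ is a unit of $\mathcal S(\OO)$. So there are homogeneous $\alpha,\beta\in\mathcal M$ such that the derivation $\varepsilon=\delta-\alpha\p_s-\beta\p_\zeta$ kills $E,\sx,\sy$.

We claim that $\varepsilon=0$ (compare \cite{Seid}). A nonzero homogeneous polynomial in $E,\sx$ is a power of $\eta$ times a unit, so $\mathcal M$ has no $\C[E,\sx]$-torsion. We may therefore extend scalars to $k=\C(E,\sx)$ and extend $\varepsilon$ to the ring $k\mathcal P[1/J]$. This ring is stable under the $k$-derivation $\nabla=J^{-1}\{\sx,\cdot\}$, and $\nabla\sy=1$. Let $a\in\mathcal P$, and let $Q(\sy,a)=0$ be its minimal equation over $k[\sy]$. The ring $R=k[\sy,a,\nabla a,\nabla^2a,\dots]$ lies in $k[\sy,a,1/Q_a]$, so it is finitely generated by Lemma~\ref{fg}. Hence the module of differentials $\Omega_{R/k[\sy]}$ is a finitely generated torsion module. The Lie derivative along $\nabla$ acts on it, so its annihilator is a nonzero $\nabla$-stable ideal. Since $R$ is algebraic over $k[\sy]$, this ideal contains a nonzero polynomial in $\sy$, and therefore contains $1$. So $\Omega_{R/k[\sy]}=0$ and $\varepsilon a=0$, as claimed.

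Now insert $\delta=\alpha\p_s+\beta\p_\zeta$ into the second identity \eqref{coc} for the pair $\sx,\sy$. This gives $(\alpha_s+\beta_\zeta)J=0$, so $\alpha_s+\beta_\zeta=0$. Choose $h\in\mathcal S(\OO_0)$ of weight $1-n$ with $h_s=-\beta$ in $\mathcal M$. Then $(\alpha-h_\zeta)_s=0$ in $\mathcal M$. A germ whose derivative lies in $\OO$ lies in $\OO$, so $\alpha=h_\zeta$. Thus $\delta a=-\{a,h\}$ for all $a$.

Conjugate $\mathcal B$ by $1+h$ if $n>1$, and by a series with symbol $e^h$ if $n=1$. For an element with symbol $a$ of weight $N$, this adds $\{a,h\}$ in weight $N-n$ and changes nothing above. Our assumption now holds with $n+1$. The product of the successive conjugating operators converges in the weight filtration.
\end{proof}

\subsection{Analytic continuation}
We shall use Rothstein's theorem \cite{Roth} in the following form; see also \cite[Section 4]{JP}. Let $D_0\subset D_1$ and $D_2$ be discs. If $\phi$ is holomorphic on $D_0\times D_2$ and every $\phi(\cdot,t)$ extends meromorphically to $D_1$, then $\phi$ extends meromorphically to $D_1\times D_2$.

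\begin{proposition}\label{P2}
Let $\lambda^{\pm1}$ be holomorphic in a ball containing the base point. Let $\A'\subset\A$ be a subalgebra containing $H,X,Y$, and let $E_0\in\C$. Suppose that the shell symbols of $X$ and $Y$ at $E_0$ have degree $m\ge1$ and coefficients $f_\pm$ and $f_\pm w_\pm$, which are holomorphic and satisfy \eqref{ND} in the ball. Assume one of the following:
\begin{enumerate}
\item[(a)] $X$ and $Y$ have order $m$;
\item[(b)] the shell symbols at $E_0$ of all elements of $\A'$ have coefficients that are algebraic functions, holomorphic in the ball.
\end{enumerate}
Then $V$ is meromorphic in the ball. If moreover the coefficients of $\p_u^{m-1}$ and $\p_v^{m-1}$ in the reduced form of $X$ at $E_0$ are holomorphic in the ball, then the reduced forms at $E_0$ of all elements of $\A'$ are meromorphic there.
\end{proposition}

\begin{proof}
Take a non-isotropic line passing close to the base point. It meets the ball in a disc $U$. We check that Lemma~\ref{formal} applies to the restrictions of $\rho_\pm(\A')$ to this line.

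In case (b), put $E=E_0$ and use the version without $E$. Condition (iii) holds because $w_\pm$ are nonconstant algebraic functions.

In case (a), keep $E$ as an indeterminate. By \eqref{Lam}, the symbol $\ell$ of $\Lambda_+$ satisfies $\zeta\ell-\ell^2=-\lambda E$. So $\ell/\zeta$ is a power series in $\lambda\eta$ without constant term. Then $\sigma(\rho_+(Z))=Z_L(u,v;\zeta-\ell,\ell)$. This does not vanish identically on the line, since $Z_L$ is constant along the geodesics crossing it. Conditions (i), (ii), (iii) now follow from (K2), \eqref{ND} and (K3). The same holds for $\rho_-$. We apply the lemma and then put $E=E_0$.

In both cases we obtain conjugating operators $g_\pm$ of order $0$. Write
\[
D\diag(\p g_+\p^{-1},g_-)=g_0\,g,
\]
with $g_0$ an invertible diagonal matrix of germs and $g=1+O(\p^{-1})$. By \eqref{MD}, $g$ conjugates all the differential operators $g_0^{-1}M(Z)g_0$, $Z\in\A'$, into $\Psi(\OO)$. By Proposition~\ref{P1}, $g$ is meromorphic on $U$, and hence so are these operators. Since $w_+\ne w_-$, at least one of $f_+-f_-$ and $f_+w_+-f_-w_-$ is not identically zero on $U$. Formula \eqref{qrec}, for $X$ or for $Y$, shows that $V$ is meromorphic on $U$.

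Apply Rothstein's theorem to families of parallel lines. It extends $V$ along all non-isotropic segments issuing from the base point, that is, to the ball minus two isotropic lines. Do this for three nearby base points with distinct $u$ and distinct $v$. The three open sets cover the ball and have connected intersections, so the extensions fit together.

For the last assertion, conjugation by $g_\pm=\gamma_\pm+O(\p^{-1})$ adds $mf_\pm\gamma_\pm'/\gamma_\pm$ to the coefficient of $\p^{m-1}$ in $\rho_\pm(X)$. The extra hypothesis thus gives $\gamma_\pm'/\gamma_\pm\in\OO$, so $g_0^{\pm1}$ is holomorphic on $U$. Then $M(Z)$ is meromorphic on $U$. Its second row, together with $q$, gives the reduced form of $Z$, and we conclude as for $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: continuation]
Cover the path by finitely many balls in which \eqref{ND} holds. In the first one apply case (a) with $\A'=\A$. The extra hypothesis holds by (K2), because the coefficients in question are those of $X_{m-1}$. Since $E_0$ is arbitrary and reduced forms are polynomial in $E$, both $V$ and all integrals are meromorphic in this ball. Now move the base point into the next ball, avoiding the poles of $V$, and repeat.
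\end{proof}

\section{ARBITRARY SUPERINTEGRABLE SYSTEMS IN THE EUCLIDEAN PLANE}

We now assume the hypotheses of Theorem~\ref{T1}. Condition \eqref{ND} may fail identically for the leading terms, so we shall use case (b) of Proposition~\ref{P2}.

The reality of $V$ is needed here. For any holomorphic $\phi$, the complex operator $H=-\p_u\p_v+\phi'(u)$ has the independent integrals $\p_v$ and $v\p_v^2+uH-\phi(u)$.

\begin{lemma}\label{alg}
There are $X,Y\in\A$ whose shell symbols have a common degree $m\ge1$ and nonzero coefficients $f_\pm$, $f_\pm w_\pm$, with $\p_uw_+\not\equiv0$ and $\p_vw_-\not\equiv0$. The coefficient of every shell symbol of every integral is a polynomial in $E$ whose coefficients are algebraic functions of $u$, respectively $v$.
\end{lemma}

\begin{proof}
For $0\le\gamma\le2$, give $E^a\p^b$ the $\gamma$-weight $\gamma a+b$. Let $\gamma^+$ (for $\gamma<2$) be the ordering of monomials by $\gamma$-weight, with ties decided in favor of the larger $a$. Let $\gamma^-$ (for $\gamma>0$) decide ties in favor of the smaller $a$. In each of these orderings every nonzero series has a leading monomial, and all monomials of $\Lambda_\pm$ are smaller than $\p$. By \eqref{lax}, the leading coefficient of $\rho_+(Z)$ depends only on $u$. For $\gamma<2$ the same is true of all coefficients of top $\gamma$-weight.

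\emph{Step 1. For each ordering there is a good pair.} By this we mean $X,Y\in\A$ such that the four series $\rho_\pm(X),\rho_\pm(Y)$ have the same leading monomial $E^a\p^b$, with $b\ge1$, and the ratio of the leading coefficients is nonconstant for each sign.

Filter $\A_N$ by the largest exponent $(a,b)$ in the reduced form. Let $c_+$ and $c_-$ be the coefficients of $E^a\p_u^b$ and $E^a\p_v^b$. Then $\rho_\pm(Z)=c_\pm E^a\p^b$ plus smaller terms. So each graded piece is a space of pairs $(c_+(u),c_-(v))$. For $b=0$ we have $c_+=c_-$, which is then constant.

Superintegrability gives $\dim\A_N\ge cN^3$ with $c>0$, and there are only $O(N^2)$ exponents. So for large $N$ some piece has dimension at least $3$, and it has $b\ge1$. One of its projections to $c_+$ and to $c_-$ has dimension at least $2$. Complex conjugation preserves $\A_N$ and exchanges $u$ and $v$, so both do. Two generic elements of this piece form a good pair.

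A good pair for $0^+$ proves the first assertion of the lemma. For the second it suffices to treat $\rho_+$.

\emph{Step 2. For each ordering, the ratio $w(u)$ of the leading coefficients of a good pair is algebraic.} Any two such ratios for one ordering are algebraically dependent, by (K3), since $E$ and the leading monomial of $X$ are algebraically independent over the functions of $u$. So the assertion is a property of the ordering alone. It holds for $2^-$, where the leading coefficients come from Killing tensors and are polynomials. A good pair for $\gamma^+$ (or $\gamma^-$) keeps its leading terms when $\gamma$ is slightly increased (or decreased). For irrational $\gamma$, the orderings $\gamma^\pm$ coincide. Since $[0,2]$ is connected, it remains to show that the property is the same for $\gamma^+$ and $\gamma^-$ when $\gamma\in(0,2)$ is rational.

Let $\K$ be an algebraic closure of the field of meromorphic germs in $u$. An element of $\K$ is algebraic over $\C(u)$ if and only if it is killed by every derivation $\theta$ of $\K$ that vanishes on $\C(u)$. Fix such a $\theta$, and put $\theta\zeta=\theta E=0$.

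Take the parts of top $\gamma$-weight of all $\rho_+(Z)$, replace $\p$ by $\zeta$ and set $E=1$. They generate a field $\mathbb F\subset\K(\zeta)$. It is closed under the Poisson bracket in $(u,\zeta)$ and has transcendence degree $2$, by Step 1 and (K3). Hence on $\mathbb F$ we have $\theta=\alpha\p_u+\beta\p_\zeta$ with $\alpha,\beta\in\K(\zeta)$. For any $\sx,w\in\mathbb F$ with $\{\sx,w\}\ne0$,
\begin{equation}\label{alpha}
\alpha=\frac{\sx_\zeta\,\theta w-w_\zeta\,\theta\sx}{\sx_\zeta w_u-w_\zeta\sx_u}.
\end{equation}

We show that $\alpha$ has no poles. Let $\xi=\zeta-\zeta_0$ with $\zeta_0\in\K$, or $\xi=1/\zeta$. Formula \eqref{alpha} is unchanged if we replace $\zeta$ by $\xi$ and let $\theta,\p_u$ act only on the coefficients of Laurent series in $\xi$. Consequently,
\begin{equation}\label{val}
\ord\sx\ne0,\quad w=w_0+O(\xi),\quad w_0'\ne0\qquad\Longrightarrow\qquad\alpha=\theta w_0/w_0'+O(\xi).
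\end{equation}
Good pairs for $\gamma^+$ and $\gamma^-$ supply such $\sx,w$ at $\zeta=0$ and $\zeta=\infty$, respectively. At any other $\zeta_0$ there are two cases.

If every nonzero element of $\mathbb F$ has order $0$ in $\xi$, then so does the denominator $\{\sx,w\}$ of \eqref{alpha}, and $\alpha$ is regular.

Otherwise take $\sx\in\mathbb F$ of order $k\ne0$. As in Ziglin's lemma \cite{Ziglin}, choose $\sy\in\mathbb F$ with $\{\sx,\sy\}\ne0$ so that the integer $\ord(\{\sx,\sy\}/\sx\sy)\ge-1$ is minimal. The element $w=\sy^k\sx^{-\ord\sy}$ has order $0$ and attains the same minimum. Its leading coefficient $w_0$ is nonconstant, since otherwise $w-w_0$ would give a smaller value. So \eqref{val} applies.

Thus $\alpha$ does not depend on $\zeta$. Comparing \eqref{val} at $0$ and $\infty$, we see that $\theta$ kills the ratio for $\gamma^+$ exactly when it kills the ratio for $\gamma^-$. This completes Step 2.

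\emph{Step 3. The shell symbols.} Now let $\mathbb F\subset\K(E)$ be generated by the ratios of shell symbols of equal degree; it contains $E$. Let $f$ and $fw$ be the shell coefficients of a good pair $X,Y$ for $0^+$. By (K3), $\mathbb F$ is algebraic over $\C(E,w)$. So $\theta=\alpha\p_u$ on $\mathbb F$, where $\alpha=\theta r/r_u$ for any $r\in\mathbb F$ with $r_u\ne0$. Comparing $[X,Y]^m$ with $X^{2m-1}$ shows that $fw_u^m\in\mathbb F$.

By Step 2, $w$ tends to a nonconstant algebraic function as $E\to\infty$. So $\alpha=O(1/E)$. We show that $\alpha$ is regular at every $E_1\in\K$, with orders now taken in $E-E_1$.

If $E_1$ is constant, choose $r\in\mathbb F$ with $r_u\neq0$ and $\ord(r_u/r)\ge0$ minimal. Dividing by a power of $E-E_1$, we make $\ord r=0$. As in Step 2, the leading coefficient of $r$ is nonconstant, so $\alpha$ is regular.

If $E_1$ is nonconstant and some $r\in\mathbb F$ has order $k\ne0$, then $\ord r_u=k-1\le\ord\theta r$. If instead all nonzero elements of $\mathbb F$ have order $0$, then $w$ and $fw_u^m$ do. Since $f$ is a polynomial in $E$ and $m\ge1$, this forces $\ord w_u=0$. In both cases $\alpha$ is regular.

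Hence $\alpha=0$, so every $\theta$ kills $\mathbb F$. The rational functions $w$ and $fw_u^m$ of $E$ therefore have algebraic coefficients, and so do $w_u$ and $f$. For any other shell symbol $h\p_u^b$ we have $h^m/f^b\in\mathbb F$, so $h$ has algebraic coefficients too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}: continuation]
The $\C(E)$-span of $\rho_+(\A_N)$ has a basis in $\rho_+(\A)$ whose shell symbols are linearly independent over $\C(E)$. For all but finitely many $E_0$, these symbols remain linearly independent at $E=E_0$, and the specialized basis spans the specialization of $\rho_+(\A_N)$. The same holds for $\rho_-$. So for $E_0$ outside a countable set, all shell symbols at $E_0$ have algebraic coefficients. We may also require that the pair $X,Y$ of Lemma~\ref{alg} has $f_\pm\not\equiv0$ and nonconstant $w_\pm$ at $E_0$. Call such energies \emph{generic}, and fix one.

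Let $\A'$ be any finitely generated subalgebra containing $H,X,Y$. We claim that its shell coefficients have only finitely many singular points altogether. Restrict to a line, near a point where \eqref{ND} holds. Let $R$ be the differential ring generated over $\C[s]$ by the coefficients of $M(Z)$, for the generators $Z$, and by the inverses of $f_\pm$, $w_\pm'$, $w_+-w_-$. The operator $W$ of Lemma~\ref{normal} for $M(X),M(Y)$ lies in $\Psi(R)$. By \eqref{MD} and uniqueness, $W$ is $D$ times a diagonal operator. So for $Z\in\A'$ the operator $W^{-1}M(Z)W\in\Psi(R)$ is diagonal, and the leading coefficients of its two entries are the shell coefficients of $Z$. These are algebraic over $\C(s)$, so they lie in the ring $R_0$ of Lemma~\ref{diff}(i). By Lemma~\ref{fg} they are polynomials in finitely many of them. This proves the claim.

Take for $\A'$ the algebra generated by $H,X,Y$. Let $S_\pm\subset\C$ consist of the singular points of all branches of its shell coefficients, and the zeros of all branches of $f_\pm$ and $w_\pm'$. These sets are finite. Let $\Sigma_0$ be the algebraic curve
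\begin{equation}\label{Sigma}
\{u\in S_+\}\ \cup\ \{v\in S_-\}\ \cup\ \{w_+(u)=w_-(v)\text{ for some branches}\}.
\end{equation}
Cover a path in $\C^2\setminus\Sigma_0$ by balls that avoid $\Sigma_0$, and apply case (b) of Proposition~\ref{P2} successively. By (K2), the integrals can be continued to each new base point along a path avoiding the poles of $V$, and their shell symbols continue with them. So $V$ continues meromorphically along the path.

Finally, let $\tilde X,\tilde Y$ be a good pair for $2^-$, with ratios $\tilde w_\pm$. These rational functions are the values of $\tilde Y_L/\tilde X_L$ in the two isotropic directions. We define
\[
\Sigma=\Sigma_0\cup\{\tilde w_+(u)=\tilde w_-(v)\}.\qedhere
\]
\end{proof}

\section{THE MOVABLE POLES}

For operators with trivial monodromy and for algebraically integrable operators, poles of the form \eqref{pole} along hyperplanes are well known \cite{DG,CFV,BV}. The role of reflection symmetry was studied in \cite{Tan}. We need the following local version.

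\begin{lemma}\label{poles}
Let $V$ have a pole along a non-isotropic curve $\Gamma$. Let $Z$ be an integral that is meromorphic near a generic point of $\Gamma$. Suppose that $Z_L|_\Gamma$ is not invariant under reversal of the normal momentum. Then $\Gamma$ is a geodesic and \eqref{pole} holds.
\end{lemma}

\begin{proof}
Use geodesic parallel coordinates, so that $\Gamma=\{x=0\}$ and the metric is $dx^2+G^2dy^2$ with $G=1+\varkappa(y)x+O(x^2)$. We must show that $\varkappa=0$. Multiply $H$ by $2/\hbar^2$, conjugate it by $G^{1/2}$, and write $\mu$ for $\p_y$. Then
\[
H=-\p_x^2-G^{-2}\mu^2+O(x)\mu+c(y)x^{-n}+c_1(y)x^{1-n}+\cdots .
\]
Here either $n>2$ and $c\not\equiv0$, or $n=2$, in which case $c$ may vanish. Let $m$ be the order of $Z$, and write $\xi(p,\mu)$ for $Z_L|_\Gamma$, where $p$ stands for $\p_x$.

Give $x$ the weight $-1$, and $\p_x,\mu$ the weight $n/2$. Let $Z^0$ be the part of $Z$ of top weight.

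Suppose $n>2$. Then $Z^0$ Poisson commutes in $(x,p)$ with $p^2+cx^{-n}$. So in the coefficient of each $\mu^j$, the highest power of $p$ has a coefficient independent of $x$. It follows that the top weight is $mn/2$ and that $\xi$ is the part of $Z^0$ free of $x$. The part of $Z^0$ odd in $p$ is constant on the irreducible curves $p^2+cx^{-n}=\mathrm{const}\ne0$, so it vanishes. Then $\xi$ is even in $p$, a contradiction.

So $n=2$. The parts of $H$ of weights $2$ and $1$ are $h-\mu^2$ and $h_1$, where
\[
h=-\p_x^2+c\,x^{-2},\qquad h_1=2\varkappa x\mu^2+c_1x^{-1}.
\]
Now $[h,Z^0]=0$ as operators in $x$. As before, $Z^0$ has weight $m$ and its part free of $x$ is $\xi$. Hence $h$ commutes with a nonzero homogeneous operator of odd order $l$, acting by $x^r\mapsto\pi(r)x^{r-l}$ with $\pi$ a polynomial. With $\chi(r)=r(r-1)-c$, this means $\chi(r-l)\pi(r)=\pi(r-2)\chi(r)$. Comparing the roots modulo $2\mathbb Z$, we see that the two roots of $\chi$ differ by an odd integer. So $c=k(k+1)$ with an integer $k\ge0$. In particular $c$ is constant.

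If $Z^1$ is the part of $Z$ of weight $m-1$, the next order of $[H,Z]=0$ is
\begin{equation}\label{next}
[h,Z^1]+[h_1,Z^0]-2\mu\,\p_yZ^0=0,
\end{equation}
with commutators taken in $x$ only. The equation $h\psi=-\psi$ has a unique solution $\psi=e^x(1+\dots+a_kx^{-k})$, and $a_k\ne0$ if $k\geq1$. By uniqueness, $\psi$ is an eigenfunction of $Z^0$ with eigenvalue $\xi(1,\mu)$, and of its transpose in $x$ with eigenvalue $\xi(-1,\mu)$.

Write $\psi^2=\sum z_jx^j$. The function $\psi$ is a sum of $x^{-k}$ and $x^{k+1}$ times even series, so $z_{-1}=0$. The third order equation for $\psi^2$ gives
\[
(j-1)\bigl(j(j-2)-4c\bigr)z_j=4(j-2)z_{j-2}.
\]
Since $z_{-2k}\ne0$, all of $z_{-2k},z_{-2k+2},\dots,z_0$ are nonzero.

Apply \eqref{next} to $\psi$, multiply by $\psi$ and take the residue at $x=0$. The first term drops out on integration by parts, and the third is a multiple of $z_{-1}$. There remains
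\[
0=\bigl(\xi(1,\mu)-\xi(-1,\mu)\bigr)\Res h_1\psi^2
=\bigl(\xi(1,\mu)-\xi(-1,\mu)\bigr)\bigl(2\varkappa\mu^2z_{-2}+c_1z_0\bigr).
\]
The first factor is a nonzero polynomial in $\mu$, so $c_1=0$. As $V$ has a pole, $k\ge1$. Then $z_{-2}\ne0$ and $\varkappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: poles]
We know that $X$ and $Y$ are meromorphic. Reflection in a non-isotropic curve exchanges the two isotropic directions, where $Y_L/X_L$ takes the different values $w_\pm$. So Lemma~\ref{poles} applies to $X$ or to $Y$.

Suppose $V$ had a pole along $u=u_0$. By the determining equations, $\{H_L,X_{m-2}\}+\{V,X_L\}$ is holomorphic. The most singular coefficient of the first bracket is divisible by $p_v$. That of the second is a nonzero multiple of $\p X_L/\p p_u=mf_+p_u^{m-1}+\cdots$, which is not. This is a contradiction. Lines $v=v_0$ are excluded in the same way.
\end{proof}

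\begin{proof}[Proof of Theorem \ref{T1}: poles]
Let $\Gamma$ be a non-isotropic polar curve outside $\Sigma$. Since $\tilde w_+\neq\tilde w_-$ on $\Gamma$, it suffices by Lemma~\ref{poles} to show that $\tilde X,\tilde Y$ are meromorphic near a generic point of $\Gamma$.

Let $\A'$ be generated by $H,X,Y,\tilde X,\tilde Y$. The function $w_+-w_-$ is rational in $E$ and does not vanish identically on $\Gamma$ at $E=E_0$. So it does not vanish identically on $\Gamma$ for infinitely many generic energies. For each of these, case (b) of Proposition~\ref{P2} applies near a generic point of $\Gamma$.

The extra hypothesis of that proposition holds too. Indeed, the two coefficients in question depend on $u$ alone and on $v$ alone. By (K2) they continue along all nearby paths avoiding $\Gamma$, and $\Gamma$ is transversal to the isotropic lines. So they are holomorphic near the point. The reduced forms of $\tilde X,\tilde Y$ are therefore meromorphic at these energies. Interpolation in $E$ from finitely many of them finishes the proof.
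\end{proof}

\section{SEPARABLE POTENTIALS AND THEIR CLASSICAL ANALOGS}

\begin{corollary}
Let $V$ be as in Theorem~\ref{T1}.
\begin{enumerate}
\item[(i)] If $V=V_1(x)+V_2(y)$, each $V_j$ is meromorphic on $\C$ or on the universal cover of $\C$ minus one point.
\item[(ii)] If $V=R(r)+S(\varphi)/r^2$ in polar coordinates, $S$ continues meromorphically along every path on which $e^{i\varphi}$ avoids a certain finite set.
\item[(iii)] If $V=(F(\xi)+G(\eta))/(\xi^2+\eta^2)$ in parabolic coordinates, $F$ and $G$ continue holomorphically along every path avoiding a certain finite set.
\end{enumerate}
\end{corollary}

\begin{proof}
Only finitely many coordinate curves lie in $\Sigma$. Take a polygonal path in one coordinate avoiding the corresponding values, and fix the other coordinate at a generic value. The resulting path avoids $\Sigma$. This gives meromorphic continuation outside a finite set in all three cases. In (iii) there are no poles, because parabolas are not straight.

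In (i), lift a polygonal path in the $u$-plane with a generic constant $v$. The lift avoids all singularities of $V_1$ and $V_2$. By (K2), the shell coefficients at a generic energy are thus entire in $u$, and likewise in $v$. Being algebraic, they are polynomials. The second order integral with leading term $p_1^2-p_2^2$ has constant shell coefficients. Pair its $m$th power with the square of a generic linear combination of $X$ and $Y$. For this pair, $w_\pm$ in \eqref{Sigma} are nonconstant polynomials. The line $x=c$ lies in \eqref{Sigma} only if $w_+(u)\equiv w_-(2c-u)$. Two such values of $c$ would make $w_-$ periodic. Lines $y=c$ are treated in the same way.
\end{proof}

Parts (i) and (ii) give, for every order, the analytic behavior conjectured in \cite{MSW}. In (i) the single possible branch point can be moved to the origin by a translation. Part (iii) shows that movable poles never occur in parabolic coordinates, in agreement with the third order classification \cite{PPW}.

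Theorem~\ref{T2} can be compared with the list in \cite{MSW}. Take $X_L=(p_1^2-p_2^2)^2$ and $L_3=xp_2-yp_1$. Up to a common factor in $w_\pm$, we find:
\[
\begin{array}{c|c|c|l}
Y_L&(w_+,w_-)&w_+=w_-&\text{potentials in \cite{MSW}}\\ \hline
L_3^2p_2^2&(u^2,v^2)&xy=0&a/x^2,\text{ with }P_{\rm III}\text{ or }P_{\rm V}\text{ in }y\\
L_3p_2^3&(u,v)&y=0&P_{\rm III}\text{ or }P_{\rm V}\text{ in }y\\
L_3p_1p_2^2&(u,-v)&x=0&a/x^2,\text{ with }\wp,\,P_{\rm I},\,P_{\rm II}\text{ or }P_{\rm IV}\text{ in }y
\end{array}
\]
The transcendents with a fixed branch point appear exactly when the line $y=0$ is exceptional. The term $a/x^2$ with arbitrary $a$ appears exactly when $x=0$ is exceptional.

The classical potentials with these leading terms do not have the Painlev\'e property \cite[Section 6]{MSW}. So Theorem~\ref{T2} has no analog for Poisson brackets.

\section{SUMMARY OF RESULTS AND FUTURE OUTLOOK}

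\subsection{Quantum potentials}
A real analytic superintegrable potential in $E_2$ has only poles outside an algebraic curve, whatever the orders of its integrals and whether or not it separates. Its non-isotropic poles there lie on straight lines and have the form \eqref{pole}. When two leading terms satisfy \eqref{ND}, they alone determine the exceptional curve, and the result holds for complex potentials and curved metrics.

In Theorem~\ref{T1} the curve $\Sigma$ is read off from the whole algebra of integrals, and in general not from the leading terms of two given generators. This cannot be avoided. The integrals of \eqref{PWpot} have the translation invariant leading terms $3p_1^2p_2+2p_2^3$ and $p_1^4$, which cannot locate the branch line $x=0$.

\subsection{Future outlook}
We have not classified the potentials. In particular, it remains open whether a nonseparable superintegrable potential in $E_2$ can involve Painlev\'e transcendents. The straightness of the polar curves is a strong constraint on any such example. Vector potentials and higher dimensions are also left open. Our reduction to $2\times2$ matrices uses the fact that a surface has exactly two isotropic directions.

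\end{document}
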